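\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{introTutte}{Theorem \ref{thmTutte}}
\newtheorem*{introF}{Theorem \ref{thmF}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\Unif}[2]{\operatorname{U}_{#1,#2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\T}{T}

\title[Recognizing Tutte Polynomials]{Recognizing \textsc{Tutte} Polynomials of Matroids is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05B35; Secondary 05C31, 05E45, 68Q17}
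\keywords{Matroid, Tutte polynomial, $f$-vector, characteristic polynomial, cyclic flats, spectrum}

\begin{document}

\begin{abstract}
We prove that it is $\NEXP$-complete to decide whether a given polynomial is the \textsc{Tutte} polynomial of a matroid. The same holds for $f$-vectors of matroids of rank $4$, for characteristic polynomials in rank $8$ and for Eberhardt's condensed configurations in rank $4$. It follows unconditionally that none of these invariants has a characterization which can be verified in polynomial time. In bounded rank we obtain a universality theorem: the sets of positive integers at which a polynomial curve meets the $f$-vectors of matroids of rank $4$ are exactly the spectra of first-order sentences.
\end{abstract}

\maketitle

\section{Introduction}
Which polynomials are \textsc{Tutte} polynomials of matroids? Many necessary conditions are known, from Brylawski's linear relations \cite{Bry72} to the log-concavity theorems of Adiprasito, Huh and Katz \cite{AHK}. This paper determines the complexity of the question, and thereby shows that no efficiently checkable list of conditions can be complete.

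Our starting point is Eberhardt's theorem \cite{Eb} that the \textsc{Tutte} polynomial $\T(M;x,y)$ can be computed from a \emph{condensed configuration}, a matrix of inclusion numbers between classes of cyclic flats. For perfect matroid designs he proposes to run this computation on hypothetical data, in order to prove that no matroid has them. We ask how far numerical tests of existence can go.

For two specializations the question has a long history. Wilf \cite{Wilf} asked which polynomials are chromatic, and the matroid version of this concerns $\T(M;x,0)$. The problem of describing the $f$-vectors, equivalently the $h$-vectors, of matroids goes back to Stanley \cite{Stanley} and concerns $\T(M;x,1)$. Stokes \cite{Stokes} solved it in rank $2$. In general both matroid problems have been regarded as out of reach (cf.\ \cite{CKV,JL}). Measuring such problems by their computational complexity was proposed by Kotek, Makowsky and Ravve \cite{KMR} for graph polynomials and by Nevo \cite{Nevo} for polytopes. To our knowledge, none of the problems treated below was known to lie outside $\NP$.

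Section \ref{secBackground} collects the facts we need. In Section \ref{secTutte} we prove:
\begin{introTutte}
It is $\NEXP$-complete to decide whether a polynomial in $\Z[x,y]$ is the \textsc{Tutte} polynomial of a matroid. The same holds for simple matroids.
\end{introTutte}
Since $\NP\neq\NEXP$ is a theorem, no unproved hypothesis is needed for the following consequence. \textsc{Tutte} polynomials cannot be characterized by a condition checkable in polynomial time, like those of Kruskal--Katona or the $g$-theorem. They cannot even be characterized by the existence of an efficiently checkable witness of polynomial size.

Next we bound the rank. A set $S$ of positive integers is a \emph{spectrum} if some nondeterministic machine accepts exactly the $n\in S$, in time polynomial in $n$. Section \ref{secDiagrams} describes every spectrum by a diagram of finite sets and injections. In Section \ref{secF} we pack such a diagram into four integers and obtain:
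\begin{introF}
For every spectrum $S$ there are integer-valued polynomials $\varphi_1,\dots,\varphi_4$ such that $\varphi(n)=(\varphi_1(n),\dots,\varphi_4(n))$ is the $f$-vector of a $\Q$-representable matroid of rank $4$ if $n\in S$, and of no matroid if $n\geq1$ and $n\notin S$.
\end{introF}
Hence recognizing $f$-vectors is $\NEXP$-complete already in rank $4$, and it is undecidable whether a polynomial curve passes through one at a positive integer. Section \ref{secChi} transfers Theorem \ref{thmF} to characteristic polynomials in rank $8$, and so to Betti numbers of complements of hyperplane arrangements. Section \ref{secCondensed} returns to condensed configurations. Our methods leave open the $f$-vectors in rank $3$, as well as Wilf's original question for graphs.

\section{Background}\label{secBackground}
We fix notation and state the known results used later. The rank function and closure operator of a matroid $M$ are written $\rk_M$ and $\cl$.

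\subsection{The \textsc{Tutte} polynomial and its specializations}
See \cite{Bj,BO} for this subsection. Let $M$ have rank $r$ and put $P_j(M)=\sum_{\rk_M(X)=j}(y-1)^{|X|}$. Then
\begin{equation}\label{eqTP}
\T(M;x,y)=\sum_{j=0}^r (x-1)^{r-j}(y-1)^{-j}P_j(M).
\end{equation}
The degrees of $\T(M;x,y)$ in $x$ and $y$ are the rank and nullity of $M$, and $\T(M;x,y)$ carries the same information as $P_0(M),\dots,P_r(M)$.

The \emph{$f$-vector} $(f_1,\dots,f_r)$ counts independent sets by size. The \emph{characteristic polynomial} is
$$\chi(M;q)=(-1)^r\T(M;1-q,0)=\sum_k(-1)^kb_k(M)q^{r-k}.$$
It vanishes if $M$ has a loop and is otherwise unchanged by simplification. We have
\begin{equation}\label{eqCob}
\sum_j q^{r-j}P_j(M)=\sum_{X\text{ flat}}y^{|X|}\chi(M/X;q).
\end{equation}

Let $M$ be simple and linearly ordered, with least element $p$. A \emph{broken circuit} is a circuit without its least element, and an \emph{nbc set} is a set containing no broken circuit. Such sets are independent, remain nbc when $p$ is added, and are counted by the $b_k$. So $\bar b_k=b_k-b_{k-1}+\dots\pm b_0$ counts the nbc sets of size $k$ avoiding $p$. Moreover $b_k(M)$ is the sum of $b_k(M|X)$ over the flats $X$ of rank $k$, and $b_k(\Unif ks)=\binom{s-1}{k-1}$.

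\subsection{Three constructions}
\emph{Sparse paving matroids} \cite{PW}. Let $\C$ be a family of $r$-subsets of a set with more than $r$ elements, no two of which meet in $r-1$ elements. Then there is a matroid of rank $r$ in which the members of $\C$ have rank $r-1$ and every other set $X$ has rank $\min(|X|,r)$.

\emph{Lift matroids} \cite{Zas}. Let each edge of a loopless directed multigraph carry a \emph{gain} in $\Z^k$. A set of edges is \emph{balanced} if the signed sum of the gains along each of its cycles is zero. Adjoin an element $o$ to the edge set, declare all sets containing $o$ unbalanced, and let $g(X)$ be the graphic rank of $X-o$. The \emph{complete lift matroid} has rank function $g(X)$ on balanced sets and $g(X)+1$ on the others. It is represented over $\Q$ by sending $o$ to $\mathbf e_0$ and an edge $\sigma\to\tau$ of gain $v$ to $\mathbf e_\tau-\mathbf e_\sigma+\lambda(v)\mathbf e_0$. Here $\lambda\colon\Z^k\to\Z$ is a homomorphism killing no nonzero gain of a cycle. Truncation and parallel extension preserve $\Q$-representability.

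\emph{Free products} \cite{CS}. Let $N$ be loopless and let $F$ be a set of $w>s$ new elements. The free product $\Lambda_{s,w}(N)$ of $\Unif sw$ and $N$ has rank function
\begin{equation}\label{eqFree}
X\mapsto\min\bigl(|X|,\ s+\rk_N(X-F)\bigr).
\end{equation}
In it $F$ is a flat isomorphic to $\Unif sw$ which contains all circuits with at most $s+1$ elements, and contracting $F$ gives $N$. If $N$ is $\Q$-representable then so is $\Lambda_{s,w}(N)$: add $w$ zero columns and then $s$ generic rows.

\subsection{Spectra and complexity}
Integers in an input are written in binary, and polynomials as full arrays of coefficients. $\NEXP$ is nondeterministic time $2^{\operatorname{poly}}$, and hardness refers to polynomial-time many-one reductions. By the hierarchy theorem \cite{SFM}, $\NP\ne\NEXP$. By padding, some spectrum is $\NEXP$-hard. Jones and Selman \cite{JS} showed that the spectra in our sense are the sets of sizes of finite models of first-order sentences, which explains the name.

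An instance of \textsc{dqbf} consists of a Boolean formula $\psi(x_1,\dots,x_\ell,y_1,\dots,y_m)$ and sets $D_j\subseteq\{1,\dots,\ell\}$. It asks for Boolean functions $y_j(x)$, depending only on the $x_i$ with $i\in D_j$, which satisfy $\psi$ for all $x$. This problem is $\NEXP$-complete \cite{PRA}. Adding variables $y_j$ that may depend on all of $x$, we can take $\psi$ in 3-CNF.

\section{\textsc{Tutte} polynomials}\label{secTutte}
We write down a polynomial which forces the circuit-hyperplanes of a sparse paving matroid to spell out a $3$-colouring of an exponentially large graph.

\begin{theorem}\label{thmTutte}
It is $\NEXP$-complete to decide whether a polynomial in $\Z[x,y]$ is the \textsc{Tutte} polynomial of a matroid. The same holds for simple matroids.
\end{theorem}

Both problems are in $\NEXP$. The number of elements is the sum of the two degrees, so one can guess and check the whole rank function. For hardness we begin with an auxiliary problem.

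\begin{definition}
A \emph{cube problem} consists of an integer $L\geq1$, in unary, and a list of \emph{rules}. A rule has a direction $i\leq L$, prescribed values for some coordinates other than $i$, and a sign $=$ or $\neq$. Its \emph{edges} are the edges of $\{0,1\}^L$ in direction $i$ with the prescribed values. No edge may belong to two rules. A \emph{solution} is a map $\{0,1\}^L\to\{1,2,3\}$ whose values at the ends of each edge of each rule are equal or different, as the sign demands.
\end{definition}

\begin{lemma}\label{lemCube}
Solvability of cube problems is $\NEXP$-hard.
\end{lemma}
\begin{proof}
Take an instance of \textsc{dqbf}. The usual reduction to $3$-colouring \cite{GJS} gives a graph with a triangle $\mathsf T,\mathsf F,\mathsf N$ and a vertex for each variable, adjacent to $\mathsf N$ but not to $\mathsf T$ or $\mathsf F$. An assignment satisfies $\psi$ iff the corresponding colouring of the triangle and the variables extends to a proper colouring.

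Use the coordinates $x_1,\dots,x_\ell$ and one further coordinate for each vertex $v$, with unit vector $\mathbf e_v$. To \emph{separate} $v$ from $v'$ for all $x$ in a subcube, impose $=$ on the edges from $(x,\mathbf e_v)$ to $(x,\mathbf e_v+\mathbf e_{v'})$, and $\neq$ on the edges from there to $(x,\mathbf e_{v'})$. Separate each adjacent pair once, for all $x$. Separate the vertex $x_i$ from $\mathsf T$ where $x_i=0$, and from $\mathsf F$ where $x_i=1$. Finally impose $=$ on the edges in direction $x_i$ between points $(x,\mathbf e_v)$ if $v\in\{\mathsf T,\mathsf F\}$, or if $v=y_j$ and $i\notin D_j$.

No edge is used twice. A solution amounts to a proper colouring for every $x$, such that $\mathsf T$ and $\mathsf F$ have constant colours, the vertices $x_i$ display $x$, and the colour of $y_j$ depends only on the coordinates in $D_j$. Such colourings exist iff the functions $y_j(x)$ do.
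\end{proof}

Fix a cube problem. For each $i\le L$ let the \emph{block} $\Omega_i$ consist of four elements $a,b,c,d$ and two \emph{private} elements $p,q$ for each rule of direction $i$. Let $\Omega$ be the disjoint union of the blocks. We define a family $\B$ of subsets of $\Omega$, each containing one pair from every block. A point $z$ of the cube contributes the set which has $ab$ in block $i$ if $z_i=0$ and $cd$ if $z_i=1$. An edge of a rule of direction $i$ contributes the sets which agree with its ends outside $\Omega_i$ and whose pair in $\Omega_i$ is one of
$$ap,\ bp,\ pq,\ cq,\ dq\quad(\text{sign }=),\qquad\qquad ap,\ bp,\ cp\quad(\text{sign }\neq),$$
where $p,q$ are private to that rule. Two members of $\B$ are \emph{adjacent} if they share $2L-1$ elements.

\begin{lemma}\label{lemB}
\begin{enumerate}
\item The graph $\B$ is $3$-colourable iff the cube problem is solvable.
\item Let $X\subseteq\Omega$ with $|X|\geq2L$. If every subset of $X$ with at most three elements lies in a member of $\B$, then $X\in\B$.
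\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adjacent sets differ in only one block, and there by only one element. So two sets coming from points are never adjacent. A set coming from an edge can be adjacent only to sets coming from the same edge or from its ends. For the sign $=$, the triangles $\{ab,ap,bp\}$, $\{ap,bp,pq\}$, $\{pq,cq,dq\}$, $\{cq,dq,cd\}$ contain all these adjacencies. Colours on $ab$ and $cd$ therefore extend iff they agree. For the sign $\ne$ we have the triangles $\{ab,ap,bp\}$, $\{ap,bp,cp\}$ and the edge $\{cp,cd\}$, so the colours extend iff they differ.

(2) $X$ has at most two elements in each block, hence exactly two. If none is private, all pairs are $ab$ or $cd$ and $X$ comes from a point. Otherwise $X$ contains a private element of some rule. Its pair is then on the list of that rule. Every other pair of $X$ lies together with this element in a member of $\B$, so it is $ab$ or $cd$ and respects the prescribed values. Thus $X$ comes from an edge of the rule.
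\end{proof}

Add three \emph{colours} to $\Omega$ to obtain $\Omega^+$, and put $r=2L+1$. Give the elements of $\Omega$ the indices $1,\dots,k-1$, and all three colours the index $k$. With $K=4k^3$, an element $e$ of index $i$ gets the \emph{weight}
$$w_e=rK^3+i+Ki^2+K^2i^3 .$$
If $|Y|\leq r$, then $|Y|=\lfloor w(Y)/(rK^3)\rfloor$, where $w(Y)$ is the total weight. If $|Y|\leq3$, then $w(Y)$ also determines the first three power sums of the indices in $Y$, and hence their multiset. Put
$$\omega(Y)=\prod_{e\in Y}(y^{w_e}-1),\qquad \Phi=\sum_{B\in\B}\omega(B+\gamma),$$
where $\gamma$ is a colour. No summand depends on which colour is used. With $Y$ ranging over the subsets of $\Omega^+$, define
$$P_j=\sum_{|Y|=j}\omega(Y)\ \ (j\leq r-2),\quad P_{r-1}=\sum_{|Y|=r-1}\omega(Y)+\Phi,\quad P_r=\sum_{|Y|\geq r}\omega(Y)-\Phi,$$
and let $T$ be obtained from these by \eqref{eqTP}. Since $(y-1)^{|Y|}$ divides $\omega(Y)$, we have $T\in\Z[x,y]$.

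The weights are polynomially bounded. The part of $\Phi$ coming from the points, or from one rule, factors as a product over the blocks. The other sums consist of elementary symmetric functions. So $T$ can be computed in polynomial time.

\begin{lemma}\label{lemT}
$T$ is the \textsc{Tutte} polynomial of a matroid iff $\B$ is $3$-colourable.
\end{lemma}
\begin{proof}
If $M$ arises from a simple matroid $M_0$ on $\Omega^+$ by replacing each $e$ by $w_e$ parallel elements, then
\begin{equation}\label{eqPj}
P_j(M)=\sum_{\rk_{M_0}(Y)=j}\omega(Y).
\end{equation}
Given a proper colouring $\gamma$, no two of the sets $B+\gamma(B)$ meet in $r-1$ elements. They define a sparse paving matroid $M_0$, and $\T(M;x,y)=T$ by \eqref{eqPj}.

Conversely let $\T(M;x,y)=T$. Then $M$ has rank $r$ and $P_j(M)=P_j$. As $P_0=1$ there are no loops, and $P_1$ shows that the parallel classes have sizes $w_e$. So we may label the simplification $M_0$ by $\Omega^+$, and \eqref{eqPj} holds. Summing it over $j\leq r-2$ at $y=2$, where $\omega>0$, shows that all sets of rank at most $r-2$ have at most $r-2$ elements. Hence all $(r-1)$-sets are independent, and
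\begin{equation}\label{eqPhi}
\sum_{C\in\C}\omega(C)=\sum_{B\in\B}\omega(B+\gamma),
\end{equation}
where $\C$ is the family of sets of rank $r-1$ with at least $r$ elements. Each $\omega(C)$ is monic of degree $w(C)$, and the right side has degree less than $(r+1)rK^3$. So all members of $\C$ have exactly $r$ elements. No two meet in $r-1$ elements, since their union would lie in $\C$.

Now expand $\omega(C)=\sum_{Y\subseteq C}(-1)^{r-|Y|}y^{w(Y)}$. The exponent determines the sign, so nothing cancels on either side of \eqref{eqPhi}. The constant terms give $|\C|=|\B|$. Moreover each $Y\subseteq C\in\C$ with $|Y|\leq 3$ has the same weight, and thus the same indices, as a subset of some $B+\gamma$. So $C$ contains at most one colour, and by Lemma \ref{lemB} it consists of a member of $\B$ and exactly one colour. No member of $\B$ is used twice, so each is used once. Adjacent members receive different colours, and we have a proper colouring.
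\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTutte}]
Lemmas \ref{lemCube}, \ref{lemB} and \ref{lemT} prove the first statement. For the second let $\nu=w(\Omega^+)$ and $w=\nu+2$, and let $N$ range over the loopless matroids of rank $r$ on $\nu$ elements. By \eqref{eqFree} a linear map, computable in polynomial time, sends $\T(N;x,y)$ to the \textsc{Tutte} polynomial of the simple matroid $\Lambda_{2,w}(N)$. Let $T'$ be the image of $T$. If $T$ belongs to a matroid, then $T'$ belongs to a simple one.

In a simple matroid $M$ on $w+\nu$ points with a $w$-point line $F$, a flat has at least $w$ points iff it contains $F$. So the terms of \eqref{eqCob} of $y$-degree at least $w$ yield $\T(M/F;x,y)$ by a second linear map. This map undoes the first one on all $\T(N;x,y)$. Also, $P_0,P_1,P_2$ are the same for all $\Lambda_{2,w}(N)$. Both facts extend to affine combinations of the $\T(N;x,y)$. Now $T$ is such a combination: $T=T_0+\sum_B(T_B-T_0)$, where $T_0$ and $T_B$ arise from the sparse paving matroids with $\C=\emptyset$ and $\C=\{B+\gamma\}$.

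Hence if $\T(M;x,y)=T'$, then $P_0(M)$ and $P_1(M)$ show that $M$ is simple on $w+\nu$ points. The degree of $P_2(M)$ shows that $M$ has a $w$-point line $F$, and then $\T(M/F;x,y)=T$.
\end{proof}

\section{Tilings and diagrams}\label{secDiagrams}
We translate a spectrum first into tilings and then into conditions on finite sets and injections. No matroids occur in this section.

Let $A$ be a finite set with subsets $A_\star,A_1$ and relations $\mathcal H,\mathcal V\subseteq A\times A$. Let $V$ be a finite set with commuting permutations $R$ and $U$. A map $c\colon V\to A$ is an \emph{$n$-tiling} if $(c(x),c(Rx))\in\mathcal H$ and $(c(x),c(Ux))\in\mathcal V$ for all $x$, and if $|c^{-1}(A_\star)|=1$ and $|c^{-1}(A_1)|=n$.

Encodings of computations in which the input is only a size are well known (cf.\ \cite{GI,JV}). We need a version that allows $V$ to have several orbits.

\begin{lemma}\label{lemTiling}
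For every spectrum $S$ there are $A,A_\star,A_1,\mathcal H,\mathcal V$ and an integer polynomial $p(n)\geq n+2$ such that for all $n\geq1$:
\begin{enumerate}
\item if $n\in S$ and $m\geq p(n)$, then $(\Z/m)^2$ with its two unit translations has an $n$-tiling;
\item if some $(V,R,U)$ has an $n$-tiling, then $n\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to give rules on the letters in the windows $(R^iU^jx)_{|i|,|j|\leq1}$. One then takes for $A$ the permitted windows, for $\mathcal H$ and $\mathcal V$ agreement on overlaps, and for $A_\star$ and $A_1$ the windows with central letter $\star$ and $1$.

Take a nondeterministic machine with a single one-sided tape which accepts $\{1^n\mid n\in S\}$ in polynomial time and idles after accepting. Our letters are $\star$, $1$, $0$, a wall $\#$, and \emph{inner} letters. An inner letter records a bit, a tape symbol, and possibly the head with its state and a transition to be performed next. A point is \emph{lit} if its letter is $1$, or is inner with the bit set. The rules are:
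\begin{itemize}
\item[(a)] The set of points with letter $\star$, $1$ or $0$ is $R$-invariant, and on it only the successions ${\star}1$, $11$, $10$, $00$, $0{\star}$ occur. The set of points with letter $\star$ or $\#$ is $U$-invariant.
\item[(b)] If $x$ is lit, then $R^{-1}Ux$ is a wall or a lit inner point.
\item[(c)] If $x$ has letter $1$ (resp.\ $0$), then $Ux$ is inner with tape symbol $1$ (resp.\ blank). It carries the head, in the initial state, iff $R^{-1}x$ has letter $\star$.
\item[(d)] If $x$ and $Ux$ are inner, then symbol, head and state at $Ux$ result from the letters at $R^{-1}x,x,Rx$ by one step of the machine. A recorded transition never moves the head to a point that is not inner. If $x$ carries the head and $Ux$ is not inner, the state is accepting.
\end{itemize}

For (1), write $\star1^n0^{m-n-1}$ in row $0$ and walls in the rest of column $0$. Fill the remaining square with an accepting computation, and light the inner points $(i,j)$ with $i+j\leq n$.

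For (2), let $x$ have letter $1$. The sequence $R^{-k}U^kx$ returns to $x$, which is not inner. By (b), $R^{-k}U^kx$ is therefore a wall for some $k$, and by (a) the point $R^{-k}x$ has letter $\star$. So all $n$ letters $1$ lie on the $R$-orbit of the unique point $x_0$ with letter $\star$, and this orbit reads $\star1^n0^l$.

Let $h$ be the length of the $U$-orbit of $x_0$. By (a) and (c), $h\geq2$ and the points $R^iU^jx_0$ with $1\leq i\leq n+l$ and $0<j<h$ are inner, with walls on both sides. By (c) and (d) their rows form an accepting computation on $1^n$.
\end{proof}

\begin{definition}
A \emph{diagram} is a finite acyclic directed multigraph, whose vertices and edges we call \emph{sorts} and \emph{arrows}, together with
\begin{enumerate}
\item a set of \emph{triangles} $(a\colon\rho\to\sigma,\ b\colon\sigma\to\tau,\ c\colon\rho\to\tau)$,
\item a set of \emph{forks}, which are pairs of arrows with the same head and different tails,
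\item a \emph{size} $n_\tau\geq1$ for each sort and a \emph{shift} $v_a\in\Z^3$ for each arrow.
\end{enumerate}
A \emph{model} consists of sets $X_\tau$ with $|X_\tau|=n_\tau$ and an injection for each arrow, such that $c=ba$ in every triangle and the two maps of every fork have disjoint images. It is \emph{affine} if $X_\tau\subseteq\Z^3$ and $a(x)=x+v_a$ for all sorts and arrows.
\end{definition}

\begin{lemma}\label{lemDiagram}
For every spectrum $S$ there are diagrams $\Sigma(n,m)$, for $n\geq1$ and $m\geq p(n)$, which differ only in their sizes and shifts. The sizes are integer polynomials in $n,m$, and the shifts are polynomials in $m$. If $n\in S$, then $\Sigma(n,m)$ has an affine model. If it has any model, then $n\in S$.
\end{lemma}
\begin{proof}
We may impose conditions on composites. Each composite is added as a new arrow, tied to its factors by triangles, and its shift is the sum of theirs. Two composites are made equal by using one arrow for both. If two arrows with the same tail are to have disjoint images, we precompose one of them with an arrow of shift $0$ from a new sort of the same size.

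We name each sort by the set it receives in the intended affine model, which also specifies its size. Here $\Z^2=\Z^2\times\{0\}$, and shifts not mentioned are $0$.

\emph{The permutations.} Let $I_0=\{0,\dots,m-2\}$, $I_1=\{m-1\}$, $I=I_0\cup I_1$, $\delta_0=1$ and $\delta_1=1-m$. For $\varepsilon,\eta\in\{0,1\}$ take the sorts
$$V=I\times I,\quad H_\varepsilon=I_\varepsilon\times I,\quad K_\eta=I\times I_\eta,\quad Q_{\varepsilon\eta}=I_\varepsilon\times I_\eta .$$
Each $H_\varepsilon$ and each $K_\eta$ has two arrows $s,t$ to $V$, where $t$ has shift $(\delta_\varepsilon,0)$, resp.\ $(0,\delta_\eta)$. Each $Q_{\varepsilon\eta}$ has arrows $h,h'$ to $H_\varepsilon$ and $k,k'$ to $K_\eta$, where $h'$ has shift $(0,\delta_\eta)$ and $k'$ has shift $(\delta_\varepsilon,0)$. We require
$$sh=sk,\qquad th=sk',\qquad sh'=tk,\qquad th'=tk'.$$
We require disjoint images for the two maps $s$ on $H_0,H_1$ and for the two maps $t$ on $H_0,H_1$, likewise on $K_0,K_1$, and for the four maps $sh$. All this holds for the intended sets.

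In any model each of these five families of images partitions $X_V$, by the sizes. So $s(e)\mapsto t(e)$ defines a permutation $R$ of $X_V$ from the $H_\varepsilon$ and a permutation $U$ from the $K_\eta$. Every $x\in X_V$ is of the form $sh(z)$, and $URx=tk'(z)=th'(z)=RUx$.

\emph{The letters.} Take the sort $P=V\cup\{(0,0,j)\mid1\leq j\leq(|A|-1)m^2\}$ with an arrow $\iota\colon V\to P$. For $i\in A$ take a sort $C_i$ of size $m^2$ with an arrow $\gamma_i\colon C_i\to P$, and require the $\gamma_i$ to have disjoint images. In any model these partition $X_P$. Let $c(x)$ be the $i$ for which $\iota(x)$ is in the image of $\gamma_i$. For the intended model start with an $n$-tiling of $V=(\Z/m)^2$, and let $C_i$ be the set of points with letter $i$, filled up with points of $P-V$.

For each $G\in\{H_0,H_1,K_0,K_1\}$ let $\delta$ be the shift of $t\colon G\to V$, and take the sort $W_G=P\cup(P+\delta)$. Since $P\cap(P+\delta)=G+\delta$, its size is $2|P|-|G|$. Add arrows $\alpha,\beta\colon P\to W_G$, where $\alpha$ has shift $\delta$. Require $\alpha\iota s=\beta\iota t$. Require also that $\alpha\gamma_i$ and $\beta\gamma_j$ have disjoint images whenever $(i,j)\notin\mathcal H$ (for $G=H_\varepsilon$), resp.\ $(i,j)\notin\mathcal V$ (for $G=K_\eta$). In any model this forces $c$ to respect $\mathcal H$ and $\mathcal V$. It holds in the intended model, since a common point of the two images would lie in $G+\delta$ and so come from a forbidden pair of neighbours.

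\emph{The counts.} Take two sorts of sizes $n$ and $m^2-n$ with arrows $\zeta,\zeta'$ to $V$. Require the image of $\iota\zeta$ to avoid those of the $\gamma_i$ with $i\notin A_1$, and the image of $\iota\zeta'$ to avoid those with $i\in A_1$. This can be satisfied iff $|c^{-1}(A_1)|=n$. Treat $A_\star$ in the same way.

So an $n$-tiling of $(\Z/m)^2$ gives an affine model, and every model gives an $n$-tiling. Apply Lemma \ref{lemTiling}.
\end{proof}

Later we must write down the $f$-vector belonging to a model without knowing the model. So the overlaps between neighbouring sorts must not depend on it. Suppose that no two arrows join the same two sorts. In an affine model put $X^\sigma_\sigma=X_\sigma$, put $X_\tau^\sigma=X_\tau+v_a$ if there is an arrow $a\colon\tau\to\sigma$, and put $X_\tau^\sigma=X_\tau-v_a$ if there is an arrow $a\colon\sigma\to\tau$.

\begin{lemma}\label{lemRefine}
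In Lemma \ref{lemDiagram} we may assume that no two arrows join the same two sorts, and that the following holds. Let $\sigma$ be a sort and $J$ a nonempty set of sorts equal or adjacent to $\sigma$. Then either $\bigcap_{\tau\in J}X^\sigma_\tau$ is empty in all affine models of all $\Sigma(n,m)$, or there is a $\mu\in J$ such that it has $n_\mu$ elements in all of them.
\end{lemma}
\begin{proof}
Call the sorts, arrows, triangles and forks of the given diagram \emph{cells}, and view them as subgraphs. The new diagram has a sort $(\kappa,\tau)$ of size $n_\tau$ for each cell $\kappa$ and each vertex $\tau$ of $\kappa$. Between distinct new sorts there is an arrow $(\kappa,\sigma)\to(\kappa',\tau)$ if $\kappa\subseteq\kappa'$ and either $\sigma=\tau$ or $\kappa$ contains an arrow $a\colon\sigma\to\tau$. Its shift is $0$, resp.\ $v_a$. All transitive triangles of the new graph are declared triangles. Each old fork $\kappa$ gives a fork on the three sorts $(\kappa,\cdot)$.

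An (affine) model of the old diagram gives one of the new diagram by copying, since each new triangle takes place within one cell. Conversely take a new model, and identify $X_{(\kappa,\tau)}$ with $X_{(\tau,\tau)}$ along the arrow between them, which is a bijection. The triangles on $(\tau,\tau),(\kappa,\tau),(\kappa',\tau)$ make all arrows $(\kappa,\tau)\to(\kappa',\tau)$ identities. If $a\colon\sigma\to\tau$ lies in a larger cell $\kappa$, then $(a,\sigma)\to(\kappa,\tau)$ factors both through $(a,\tau)$ and through $(\kappa,\sigma)$. So the copies of $a$ in all cells agree, and we obtain an old model. It is affine if the new one is.

Finally, every neighbour of $(\kappa,\sigma)$ is joined to it by an identity or by a copy of an arrow of $\kappa$. So the sets to be intersected belong to vertices of $\kappa$, shifted to $\sigma$ along arrows of $\kappa$. Any two of them are nested in a way prescribed by $\kappa$, except for the two tails of a fork, which are disjoint.
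\end{proof}

View the shifts as gains. For large $m$ the set of balanced cycles does not depend on $m$. We put $\Sigma(n)=\Sigma(n,p(n)+m_0)$ with a constant $m_0$ so large that all $\Sigma(n)$ have the same balanced cycles.

\section{$f$-vectors}\label{secF}
We turn an affine model into a matroid of rank $4$, and show that every matroid with the same $f$-vector contains a model again.

\begin{theorem}\label{thmF}
For every spectrum $S$ there are integer-valued polynomials $\varphi_1,\dots,\varphi_4$ such that $\varphi(n)=(\varphi_1(n),\dots,\varphi_4(n))$ is the $f$-vector of a $\Q$-representable matroid of rank $4$ if $n\in S$, and of no matroid if $n\geq1$ and $n\notin S$.
\end{theorem}

We may replace $S$ by the union of $2S$ and the odd numbers, and substitute $2n$ for $n$ at the end. \emph{So from now on $S$ is infinite.} In particular, a polynomial identity valid for all $n\in S$ is valid for all $n$.

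Let $n\in S$ and take an affine model of $\Sigma(n)$. Form a gain graph on the sorts and one further vertex, the \emph{root}, with the following edges:
\begin{itemize}
\item each arrow $a$, with gain $v_a$;
\item for each sort $\tau$ an edge $d_\tau$ from the root to $\tau$, whose gain is a new free generator of the gain group;
\item for each sort $\tau$ and each $x\in X_\tau$ an edge from the root to $\tau$ with gain $x$.
\end{itemize}
Let $E$ be the set of edges of the third kind. We identify it with the disjoint union of the $X_\tau$ and put $e=|E|=\sum n_\tau$. Let $D$ consist of $o$ and the other edges. Let $M_0$ be the truncation to rank $4$ of the complete lift matroid on $D\cup E$. It is simple, and $M_0|D$ depends neither on $n$ nor on the model.

Geometrically, the sorts are lines through $o$ and the arrows are centres of perspectivities between them. Expressing composition by collinearity goes back to von Staudt and Dowling; see \cite{KY} for its use in an undecidability proof.

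\begin{lemma}\label{lemCount}
For $Y\subseteq D$ and $k,j\geq0$, the number of $k$-sets $Z\subseteq E$ with $\rk_{M_0}(Y\cup Z)=j$ is an integer-valued polynomial in $n$ which does not depend on the model.
\end{lemma}
\begin{proof}
Fix the numbers $k_\tau=|Z\cap X_\tau|$. This leaves $\prod\binom{n_\tau}{k_\tau}$ sets $Y\cup Z$, all of the same graphic rank $g$. If $g\geq4$ they all have rank $4$. So let $g\leq3$. It remains to count the balanced ones. There are none unless $Y$ is balanced and all $k_\tau\leq1$. In that case let $J=\{\tau\mid k_\tau=1\}$.

The arrows in $Y$ divide the sorts into connected components, and every cycle of $Y\cup Z$ lies within one component and the root. So the count is a product over the components $K$ meeting $J$. If $d_\tau\in Y$ for some $\tau\in K$, then $d_\tau$ lies on a cycle and the factor is $0$. Otherwise note that $|K|\leq g\leq3$, because $K$ is connected to the root. Hence some $\sigma\in K$ is joined to all other sorts of $K$ by arrows of $Y$. A choice of $x_\tau\in X_\tau$ for $\tau\in K\cap J$ is balanced iff all $x_\tau$ give the same point when shifted to $\sigma$. So the factor is $|\bigcap_{\tau\in K\cap J}X_\tau^\sigma|$, and Lemma \ref{lemRefine} applies.
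\end{proof}

For $|Y|+k\leq4$ let $u(Y,k)$ be the polynomial counting the $k$-sets $Z\subseteq E$ for which $Y\cup Z$ is independent. Since $M_0$ is simple, $u(Y,k)=\binom ek$ if $|Y|+k\leq2$. Furthermore
\begin{align}
u(\{o,d_\tau\},1)&=e-n_\tau,\label{eqU1}\\
u(\{a\},2)&=\tbinom e2-n_\sigma&&\text{for an arrow }a\colon\sigma\to\tau,\label{eqU2}\\
u(\{a,b\},2)&=\tbinom e2-n_\rho-n_\sigma&&\text{for a fork }a\colon\rho\to\tau,\ b\colon\sigma\to\tau.\label{eqU3}
\end{align}
Indeed, in the last two cases the set contains at most one cycle, so it is dependent iff it contains a balanced cycle. The balanced triangles are those of the form $\{a,x,a(x)\}$ or $\{b,y,b(y)\}$. A balanced $4$-cycle would mean $a(x)=b(y)$, which the fork excludes. As $S$ is infinite, these identities hold for every $n$.

Choose an integer polynomial $z=z(n)$ with $z>16+e^4+|u(Y,k)|$ for all $Y,k$ and all $n\geq1$. Number the elements of $D$ by $1,\dots,|D|$ and put
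$$w_i=z^{3^i},\qquad \varphi_j(n)=\sum_{Y\subseteq D,\ |Y|\leq j}u(Y,j-|Y|)\prod_{i\in Y}w_i .$$
For $n\in S$ let $N_n$ arise from $M_0$ by replacing each $i\in D$ by $w_i$ parallel elements. It is loopless and $\Q$-representable, and its $f$-vector is $\varphi(n)$.

For the converse, let $n\geq1$ be arbitrary and let $M$ be any matroid with $f$-vector $\varphi(n)$.

\begin{lemma}\label{lemDigits}
The simplification $M'$ of $M$ can be labelled by a disjoint union $D\cup E'$ with $|E'|=e$, such that for $|Y|+k\leq4$ exactly $u(Y,k)$ of the $k$-sets $Z\subseteq E'$ make $Y\cup Z$ independent.
\end{lemma}
\begin{proof}
The numbers $f_1$ and $f_2$ show that the sizes of the parallel classes have sum $e+\sum w_i$ and sum of squares $e+\sum w_i^2$. We split off classes of sizes $w_i$ in decreasing order.

At step $i$ put $w=w_i$ and $s=e+\sum_{j<i}w_j$. Then $s\leq2z^{3^{i-1}}$, so $4s^2<w$. The remaining classes have total size $w+s$, and their sum of squares $Q$ satisfies $w^2\leq Q\leq w^2+s^2$. Let $l$ be the largest size. Then $l\leq w$, as $Q<(w+1)^2$. Also $l\geq Q/(w+s)\geq w-s$, so the other classes have total size at most $2s$. If $l<w$, then $Q\leq(w-1)^2+4s^2<w^2$, which is false. Hence $l=w$. After the last step both sums equal $e$, so $e$ singletons remain. They form $E'$.

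Let $u'(Y,k)\le e^4$ be the true counts in $M'$. From $f_j(M)=\varphi_j(n)$ we get
$$\sum_Y\bigl(u'(Y,j-|Y|)-u(Y,j-|Y|)\bigr)\,z^{\sum_{i\in Y}3^i}=0 .$$
The exponents are distinct, and the coefficients are integers of absolute value less than $z$. So all coefficients vanish.
\end{proof}

\begin{lemma}\label{lemModel}
$\Sigma(n)$ has a model.
\end{lemma}
\begin{proof}
We work in $M'$. The case $k=0$ of Lemma \ref{lemDigits} gives $M'|D=M_0|D$. So the lines $L_\tau=\cl\{o,d_\tau\}$ meet pairwise only in $o$, and an arrow lies in $\cl(L_\mu\cup L_{\mu'})$ iff its two ends are $\mu$ and $\mu'$. By \eqref{eqU1} the sets $X_\tau=E'\cap L_\tau$ have $n_\tau$ elements, so they partition $E'$.

\emph{Arrows.} Let $a\colon\sigma\to\tau$. If distinct points $x\in X_\mu$ and $y\in X_{\mu'}$ are collinear with $a$, then $a\in\cl(L_\mu\cup L_{\mu'})$, so $\{\mu,\mu'\}=\{\sigma,\tau\}$. A line through $a$ meets each of $L_\sigma$ and $L_\tau$ at most once. So the pairs collinear with $a$ form a matching between $X_\sigma$ and $X_\tau$. By \eqref{eqU2} there are $n_\sigma$ of them, and they define an injection $a\colon X_\sigma\to X_\tau$.

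\emph{Triangles.} Let $(a,b,c)$ be a triangle on $\rho,\sigma,\tau$. It is a balanced cycle, since it commutes in an affine model. Thus $c\in\cl\{a,b\}$. For $x\in X_\rho$ the points $x$, $ba(x)$ and $c$ lie both in $\cl\{a,b,x\}$ and in $\cl(L_\rho\cup L_\tau)$. The first flat has rank at most $3$ and contains $a$, while the second does not contain $a$. So their intersection has rank at most $2$, which means $ba(x)=c(x)$.

\emph{Forks.} Let $a\colon\rho\to\tau$ and $b\colon\sigma\to\tau$ form a fork. Each of the $n_\rho+n_\sigma$ pairs $\{x,a(x)\}$ and $\{y,b(y)\}$ forms a dependent set with $\{a,b\}$. If $a(x)=b(y)$, then $x,y\in\cl\{a,b,a(x)\}$, so $\{x,y\}$ is one more such pair. This contradicts \eqref{eqU3}.
\end{proof}

By Lemma \ref{lemDiagram} it follows that $n\in S$, which completes the proof of Theorem \ref{thmF}.

\begin{corollary}\label{corF}
Let $\mathcal F$ be the set of $f$-vectors of matroids of rank $4$.
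\begin{enumerate}
\item The sets $\{n\geq1\mid\varphi(n)\in\mathcal F\}$ with $\varphi\in\Q[n]^4$ are exactly the spectra.
\item Membership in $\mathcal F$ is $\NEXP$-complete. It stays $\NEXP$-hard for every class of matroids containing the $\Q$-representable ones.
\item It is undecidable, given $\varphi\in\Q[n]^4$, whether $\varphi(n)\in\mathcal F$ for some integer $n\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
A loopless matroid of rank $4$ can be guessed and checked in time polynomial in $f_1$. Together with Theorem \ref{thmF} this gives (1), and for an $\NEXP$-hard spectrum it gives (2). The construction of $\varphi$ from a machine and its time bound is effective. Applying it to the set of $n$ such that a given machine halts within $n$ steps gives (3).
\end{proof}

The same statements hold for $h$-vectors, which differ from $f$-vectors by an invertible affine map.

\begin{example}
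The orders of finite projective planes form a spectrum, since a plane can be guessed. So there are four polynomials whose values at $n$ form the $f$-vector of a matroid iff a plane of order $n$ exists. In that case they even count the independent subsets of a list of vectors in $\Q^4$.
\end{example}

\section{Characteristic polynomials}\label{secChi}
The characteristic polynomial does not see parallel classes, on which Section \ref{secF} relied. We recover them in the contraction of one very large flat.

\begin{theorem}\label{thmChi}
For every spectrum $S$ there is a polynomial $\chi_n(q)\in\Q[n,q]$, monic of degree $8$ in $q$, which is the characteristic polynomial of a simple $\Q$-representable matroid if $n\in S$, and of no matroid if $n\geq 1$ and $n\notin S$. In particular, recognizing characteristic polynomials of matroids of rank $8$ is $\NEXP$-complete.
\end{theorem}

Brylawski \cite{Bry77} turned $f$-vectors into characteristic polynomials by free coextension. We need a variant whose structure can be recognized from the polynomial. Call a flat $F$ of a matroid $M$ \emph{dominant} if $M|F\cong\Unif4w$ with $w\geq5$ and $F$ contains all circuits with at most five elements. In the next two lemmas $M$ is simple of rank $8$ on $h=w+\nu$ elements, and implied constants are absolute.

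\begin{lemma}\label{lemDominant}
If $M$ has a dominant flat of size $w$, then
\begin{equation}\label{eqb}
b_3(M)=\binom h3,\qquad b_4(M)=\binom h4-\binom{w-1}4.
\end{equation}
There is a constant $C$ such that the converse holds for $w\geq C(\nu+1)^8$.
\end{lemma}
\begin{proof}
The first equation says that all circuits have at least five elements. Assume this, and let $X$ range over the flats of rank $4$. Then $\sum\binom{|X|}4=\binom h4$, and
$$b_4=\sum_X\binom{|X|-1}3=\binom h4-\sum_X\binom{|X|-1}4 .$$
This proves the first statement. For the converse we are given
\begin{equation}\label{eqSum}
\sum_X\binom{|X|-1}4=\binom{w-1}4,\qquad b_4=\sum_{i=w-1}^{h-1}\binom i3\leq(\nu+1)\binom{h-1}3 .
\end{equation}
Let $F$ be a largest flat of rank $4$, and put $s=|F|\leq w$ and $\delta=h-s$. Since $\binom{|X|-1}3=\frac4{|X|}\binom{|X|}4$, we have $b_4\geq\frac hs\binom{h-1}3$, so $s\geq h/(\nu+1)$.

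For each triple in $F$, the other flats $X$ through it meet $F$ in just this triple and partition the complement of $F$. Each contributes at least $|X-F|$ to $b_4$. Hence $b_4\geq\delta\binom s3$, and $\delta=O((\nu+1)^4)$.

From each $X\neq F$ delete one point, chosen in $F$ if possible. Every $4$-subset of the rest spans $X$ and has at least two points outside $F$. So
$$\binom{w-1}4-\binom{s-1}4=\sum_{X\neq F}\binom{|X|-1}4\leq\delta^2h^2=O\bigl((\nu+1)^8w^2\bigr).$$
If $s<w$, the left side is at least $\binom{w-2}3$, which is impossible for large $C$. So $s=w$, and by \eqref{eqSum} all other flats of rank $4$ have four elements. Thus $F$ is dominant.
\end{proof}

\begin{lemma}\label{lemLeading}
If $F$ is a dominant flat of size $w$, then for $1\leq j\leq4$
$$\bar b_{j+3}(M)=\binom w3f_j(M/F)+O\bigl(w^2(\nu+1)^7\bigr).$$
\end{lemma}
\begin{proof}
Order $M$ with least element $p\in F$, and consider the nbc sets of size $j+3$ avoiding $p$. They stay independent when $p$ is added, so they have at most three elements in $F$. Only $O(w^2(\nu+1)^7)$ have fewer. The others are of the form $B\cup Z$, where $B$ is a triple in $F-p$ and $Z$ is an independent $j$-set of $M/F$. There are $\binom{w-1}3f_j(M/F)$ sets of this form. It suffices to show that at most $w^2\nu^5$ of them contain a broken circuit.

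For each of them $\cl(B\cup Z)\cap F=B$, since $B$ and any further point of $F$ form a basis of $F$. If $B\cup Z$ contains a broken circuit, its closure therefore contains a point $x\notin F\cup Z$. The set $Z+x$ is independent, because $F$ is dominant. So the circuit in $(B\cup Z)+x$ contains some $y\in B$, and $((B-y)\cup Z)+x$ spans $\cl(B\cup Z)$. Hence $B$ is determined by $(B-y,Z,x)$, for which there are at most $w^2\nu^5$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmChi}]
For $n\in S$ and $w\geq5$ let $M=\Lambda_{4,w}(N_n)$. It is simple, $\Q$-representable and of rank $8$. Its flat $F$ is dominant, $M/F=N_n$, and $\nu=\varphi_1(n)$. Since $F\neq\emptyset$, the subtracted terms in
$$\chi(M;q)=\sum_X(-1)^{|X|}\bigl(q^{8-\rk_M(X)}-q^{4-\rk_{N_n}(X-F)}\bigr)$$
sum to zero. By \eqref{eqFree} only sets with $|X|\leq7$ contribute. By Lemma \ref{lemCount}, the number of subsets of $N_n$ of given size and rank is a polynomial in $n$. So $b_k(M)=\beta_k(n,w)$ for fixed polynomials $\beta_k$, and likewise $\bar b_k(M)=\bar\beta_k(n,w)$.

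As $S$ is infinite, $\beta_1=w+\varphi_1(n)$ and the equations \eqref{eqb} hold identically. For the same reason Lemma \ref{lemLeading} shows that $\bar\beta_{j+3}-\binom w3\varphi_j(n)$ has degree at most $2$ in $w$.

Let $w=w(n)$ be a sufficiently large integer polynomial, and put $\chi_n(q)=\sum_k(-1)^k\beta_k(n,w(n))q^{8-k}$. Suppose that this is the characteristic polynomial of some matroid $M$, which we may take to be simple. By Lemma \ref{lemDominant}, $M$ has a dominant flat $F$ of size $w$. By Lemma \ref{lemLeading},
$$\binom w3\,\bigl|f_j(M/F)-\varphi_j(n)\bigr|\leq w^2\pi(n)$$
for a polynomial $\pi$ that does not depend on the choice of $w$. For $w(n)$ large enough, the integers $f_j(M/F)$ and $\varphi_j(n)$ therefore agree. So $n\in S$ by Theorem \ref{thmF}. The last statement follows as in Corollary \ref{corF}.
\end{proof}

The $b_k$ are the Betti numbers of the complement of any complex hyperplane arrangement with matroid $M$ \cite{OS}. So it is also $\NEXP$-hard to recognize the sequences of Betti numbers of essential central arrangements in $\mathbb C^8$.

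\section{Condensed configurations}\label{secCondensed}
We finally show that the matroids $N_n$ have condensed configurations of bounded size. As in \cite{Eb}, matroids in this section have no loops or coloops.

A flat $X$ is \emph{cyclic} if $M|X$ has no coloops. Following \cite{Eb}, consider a partition of the cyclic flats into blocks of constant cardinality and rank. It is a \emph{condensation} if for all blocks $B,C$ the number $\operatorname A(B,C)$ of members of $B$ inside a member of $C$ does not depend on the latter. The matrix $\operatorname A$, labelled by these cardinalities and ranks, is a \emph{condensed configuration}.

The recursion in \cite[Section 5]{Eb} computes $\T(M;x+1,y+1)$ from these data. It obtains each coefficient by additions, subtractions and multiplications from the entries of $\operatorname A$ and binomial coefficients $\binom ci$, where $c$ is a difference of two cardinalities and $i$ is bounded in terms of the rank and the monomial. So once the ranks and the zero pattern of $\operatorname A$ are fixed, each $f_j(M)$ is a fixed polynomial in the entries and cardinalities.

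\begin{theorem}\label{thmCondensed}
For every spectrum $S$ there is a labelled matrix $\operatorname A_n$ of fixed size, with fixed ranks at most $4$ and with entries and cardinalities polynomial in $n$, such that for all large $n$ it is a condensed configuration of a matroid iff $n\in S$. In particular, recognizing condensed configurations of rank $4$ is $\NEXP$-complete, already for some fixed number of blocks.
\end{theorem}
\begin{proof}
Let $n\in S$, and identify the flats of $N_n$ with those of $M_0$. A flat $X$ is cyclic in $N_n$ iff no element of $E$ is a coloop of $M_0|X$. A flat containing $o$ is cyclic and is determined by its intersection with $D$: it contains all of $X_\tau$ if it contains $d_\tau$, and nothing of $X_\tau$ otherwise. We make each such flat a block.

All other flats are balanced and of rank at most $3$. The \emph{shape} of a balanced set $X$ is the pair consisting of $X\cap D$ and $\{\tau\mid X\cap X_\tau\neq\emptyset\}$. For a balanced flat, the shape determines the graphic matroid $M_0|X$ and the cardinality in $N_n$. We group the balanced cyclic flats into blocks by shape. If $C$ is such a block, then $\operatorname A(B,C)$ is $0$ or $1$, as prescribed by the shapes. If $C$ is a single flat containing $o$, then $\operatorname A(B,C)$ is $0$ or $|B|$, and which of the two does not depend on $n$. So we have a condensation.

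The proof of Lemma \ref{lemCount} shows that the number of balanced sets of a given shape of graphic rank at most $3$ is a polynomial in $n$. Taking closures, it equals the total number of balanced flats whose shape contains the given one and has the same graphic rank. By inversion, each $|B|$ is a polynomial in $n$ which does not depend on the model. Discard the shapes for which this polynomial is zero. This defines $\operatorname A_n$ for all $n$. For large $n$ its zero pattern is constant, and for large $n\in S$ it is a condensed configuration of $N_n$.

If $n$ is large and $\operatorname A_n$ is a condensed configuration of any matroid $M$, then $f_j(M)$ is the value at $n$ of a fixed polynomial. This polynomial agrees with $\varphi_j$ at all large $n\in S$, so it is $\varphi_j$. Hence $n\in S$ by Theorem \ref{thmF}. Membership in $\NEXP$ follows by guessing the matroid and the partition.
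\end{proof}

Thus no test running in time polynomial in the length of the data can decide whether a proposed condensed configuration belongs to a matroid. Tests of the kind proposed in \cite{Eb} take time polynomial in the numbers of elements and blocks. They cannot decide it in general either, unless $\mathsf{EXP}=\NEXP$. Whether such a test suffices for perfect matroid designs is not settled by our results.

\end{document}
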